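\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\prt}{\partial}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof for three-scale singular limits]
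{A Short Proof of Uniform Existence and Convergence for Three-Scale Singular Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short proofs are given, under the original hypotheses, of the uniform existence theorem and the
convergence theorem of Cheng, Ju and Schochet for symmetric hyperbolic systems with two small
parameters. The uniform bounds are reduced to one application of the H\"older and Sobolev
inequalities with explicit exponents. The limit equation is read off from the resolvent of the large
operator, which converges because a bounded rational function has no pole. Strong convergence and
uniqueness then follow from a single $L^2$ inequality. Neither analytic perturbation theory nor a
compact embedding is needed.
\end{abstract}
\keywords{Singular limit, multiple time scales, resolvent convergence. 35B25, 35L45}

\maketitle

\section{Introduction}

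A fluid model in which two dimensionless numbers, say the Mach and Alfv\'en numbers, vanish at
different rates supports waves of two large speeds in addition to its slow motion. Cheng, Ju and
Schochet \cite{CJS18} developed a general theory of such limits for systems
\begin{equation}\label{eq:pde}
A_0(\eps u)u_t+\sum_{j=1}^dA_j(u)u_{x_j}+Su=F(t,x,u),
\qquad S:=\tfrac1\del\cL+\tfrac1\eps\cM ,
\end{equation}
on $\DD=\mathbb R^d$ or $\mathbb T^d$. Here the matrices $A_0,\dots,A_d$ are symmetric, $A_0$ is
positive definite, and $\cL$ and $\cM$ are antisymmetric Fourier multipliers of order at most one.

For $\del\ge c\eps$, uniform bounds follow from the work of Klainerman and Majda \cite{KM81}. The
first main theorem of \cite{CJS18} shows that, for well-prepared data, solutions exist for a fixed
time and are uniformly bounded in $H^{s_0+1}$ in the larger range
\begin{equation}\label{eq:range}
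0<\eps\le\eps_0,\qquad c_1\eps^{1+\frac1{s_0}}\le\del\le1,
\qquad\text{where } s_0:=\lfloor\tfrac d2\rfloor+1 .
\end{equation}
The second shows that they converge to the unique solution of a limit problem if the data converge
and $\eps,\del\to0$ in such a way that, for some integer $s\ge s_0$, either
\begin{equation}\label{eq:rel1}
\del/\eps^{1+\frac1s}\to\kappa\in(0,\infty)
\end{equation}
or
\begin{equation}\label{eq:rel2}
\del/\eps^{1+\frac1s}\to\infty\quad\text{and}\quad\del/\eps^{1+\frac1{s+1}}\to0 .
\end{equation}
The same authors later sharpened the bounds and found convergence rates for magnetohydrodynamics
\cite{CJS19}, and Schochet and Xu \cite{SX22} treated general data for a special class of systems.
Duch\^ene, Duran and Msheik \cite{DDM26} have recently studied a related class in which the
symmetrizer depends on $u$ itself. For the passage to the limit they rely on \cite[\S4]{CJS18}.

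The purpose of this paper is to prove both theorems of \cite{CJS18} more simply, without using any
result of that paper. For uniform existence we keep its energy and simplify the two technical steps.
The case analysis by which Gagliardo--Nirenberg exponents are selected there is unnecessary, since
the classical exponents of Moser \cite{Mos66} are admissible in Sobolev's inequality. The bound at
time zero then follows from a short induction on one sequence of numbers. Product estimates in norms
containing time derivatives are of course not new; see for instance \cite{Sch86,DDM26}.

For convergence we use a different method. The proof in \cite{CJS18} expands the eigenvalues and
eigenprojections of the symbol of $S$ by Kato's analytic perturbation theory and an iterated
reduction process \cite[Ch.~II]{Kat82}. It then applies Ascoli's theorem, takes limits separately in
the slow and fast parts of the equation, and proves uniqueness by frequency truncation. Instead, we
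take a weak limit in the identity
\begin{equation}\label{eq:identity}
u=(I+S)^{-1}(u+Su).
\end{equation}
After a normalization of $S$, the symbol of $(I+S)^{-1}$ is a bounded rational function of
$\del/\eps$, so it converges. The limit of \eqref{eq:identity} contains both the constraint and the
evolution equation, in both regimes \eqref{eq:rel1} and \eqref{eq:rel2}. The $L^2$ inequality that
is needed in any case for uniqueness also makes the convergence strong, on the whole of $\DD$.

Describing a degenerate limit by resolvents is an old idea in the theory of semigroups and monotone
operators \cite{Kur69,Bre73}, and Koke \cite{Kok26} has recently studied resolvent limits of
$A+\beta B$ as $\beta\to\infty$ without definiteness assumptions. Our passage from weak to strong
convergence is a monotonicity argument in the manner of Minty \cite{Min62} and of Brezis, Crandall
and Pazy \cite{BCP70}. The contribution here is the observation that these ideas, together with
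rationality, replace the perturbation analysis of \eqref{eq:pde}.

The method is illustrated in \S\ref{sec:example}. The uniform existence theorem is stated and proved
in \S\ref{sec:exist}, and the convergence theorem in \S\ref{sec:conv}.

\section{Example}\label{sec:example}

The first system in \cite[Example 4.7]{CJS18} has constant coefficients and $\del=\eps^2$. At the
frequency $(k,\ell)$ it reads
\[
\widehat u_t+\widehat S\,\widehat u=0,\qquad
\widehat S=\begin{pmatrix}ik/\eps^2&i\ell/\eps\\ i\ell/\eps&0\end{pmatrix}.
\]
Thus \eqref{eq:identity} becomes $\widehat u=(I+\widehat S)^{-1}(\widehat u-\widehat u_t)$, where for
$(k,\ell)\ne0$
\[
(I+\widehat S)^{-1}=\frac1{\eps^2+ik+\ell^2}
\begin{pmatrix}\eps^2&-i\ell\eps\\-i\ell\eps&\eps^2+ik\end{pmatrix}
\longrightarrow\frac{ik}{ik+\ell^2}\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
If $\widehat u$ and $\widehat u_t$ stay bounded, every limit $\widehat U$ therefore satisfies
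$\widehat U_1=0$ and $ik\,\prt_t\widehat U_2+\ell^2\widehat U_2=0$. This gives the constraint, the
dispersive term $-i\ell^2/k$ for $k\ne0$, and the additional constraint at $k=0$, without the
computation of any eigenvalue.

\section{Uniform Existence Result}\label{sec:exist}

\subsection{Scaling}

Let $\|\cdot\|_r$ be the norm of $H^r(\DD)$, let $\ip\cdot\cdot$ be the real $L^2$ inner product, and
fix $K$ such that $\|v\|_{L^\infty}\le K\|v\|_{s_0}$. For $0<\eps\le\eps_0$ put
\[
Z_0=\eps\prt_t,\qquad Z_j=\prt_{x_j}\quad(1\le j\le d),\qquad
Z^\alpha=Z_0^{\alpha_0}\cdots Z_d^{\alpha_d}.
\]
The quantity to be bounded is the one in \cite[Theorem 3.6]{CJS18}, namely
\[
E(t):=\Big(\sum_{|\alpha|\le s_0+1}\|Z^\alpha u\|_{A_0}^2+\|u_t\|_{A_0}^2\Big)^{1/2},
\qquad \|v\|_{A_0}^2:=\ip{A_0(\eps u)v}{v}.
\]
Products will be estimated, at a fixed time, in terms of
\[
[v]_k:=\sum_{i=0}^k\|Z_0^iv\|_{s_0-i},\qquad 0\le k\le s_0 .
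\]

\begin{lemma}\label{lem:prod}
Let $0\le k\le s_0$. If the multi-indices $\beta^1,\dots,\beta^q$ satisfy
$\sum_i|\beta^i|\le s_0$ and $\beta^i_0\le k$, then
\begin{equation}\label{eq:prod}
\Big\|\prod_{i=1}^q|Z^{\beta^i}v_i|\Big\|_0\le C\prod_{i=1}^q[v_i]_k .
\end{equation}
If $\phi(t,x,u)$ is $C^{s_0}$ and is bounded together with its derivatives through order $s_0$ on the
range of $u$, then
\begin{equation}\label{eq:mult}
[\phi(t,x,u)v]_k\le C_\phi(1+[u]_k)^{s_0}[v]_k .
\end{equation}
The constants do not depend on $\eps$.
\end{lemma}

\begin{proof}
For $0\le j\le s_0$ Sobolev's inequality gives $H^{s_0-j}\subset L^{2s_0/j}$, because
$d(\frac12-\frac j{2s_0})=\frac d{2s_0}(s_0-j)$ and $\frac d{2s_0}<1$. Choose integers
$j_i\ge|\beta^i|$ with sum $s_0$. Then
\[
\|Z^{\beta^i}v_i\|_{L^{2s_0/j_i}}\le C\|Z^{\beta^i}v_i\|_{s_0-j_i}\le C[v_i]_k ,
\]
and H\"older's inequality yields \eqref{eq:prod}. For $|\alpha|\le s_0$ and $\alpha_0\le k$, the chain
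rule bounds $|Z^\alpha(\phi v)|$ by a sum of products as in \eqref{eq:prod}, in which one $v_i$ equals
$v$ and the others, at most $s_0$ in number, equal $u$. This proves \eqref{eq:mult}.
\end{proof}

\subsection{Assumptions and initial data}

We collect the hypotheses of \cite[Assumption 3.3 and Lemma 3.5]{CJS18}. All the constants named in
them are positive.

\begin{assumption}\label{hyp}\leavevmode
\begin{enumerate}
\item $A_0,\dots,A_d$ are symmetric matrices of class $C^{s_0+1}$, and $A_0(v)\ge c_0I$ for
$|v|\le b_0$.
\item $F(t,x,u)=G(t,x)+H(t,x,u)u$, where $\sup_t\|\prt_t^kG\|_{s_0+1-k}<\infty$ for
$0\le k\le s_0+1$, and $H$ has finite $C^{s_0+1}$ norm when $u$ is restricted to a bounded set.
\item $\cL$ and $\cM$ are Fourier multipliers whose symbols $\widehat\cL(\xi)$, $\widehat\cM(\xi)$ are
skew-Hermitian and $O(1+|\xi|)$.
\item The parameters satisfy \eqref{eq:range}, and the data $u_0=u_0(x,\del,\eps)$ satisfy
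\[
\|u_0\|_{s_0+1}\le m_1,\qquad\|Su_0\|_{s_0}\le m_2,\qquad\text{where }2\eps_0Km_1\le b_0 .
\]
\end{enumerate}
\end{assumption}

For the rest of this section, constants depend only on the dimensions, on $c_0,c_1,\eps_0,m_1,m_2$,
on the bounds for $G$, $\cL$ and $\cM$, and on the $C^{s_0+1}$ norms of $A_0$, $A_j$ and $H$ over the
arguments that occur when $|u|\le2Km_1$. The parameter $\del$ will enter only through the following
consequence of \eqref{eq:range}:
\begin{equation}\label{eq:S}
\eps\|Sv\|_r\le C\lambda\|v\|_{r+1},\qquad\lambda:=(\eps_0/\eps)^{1/s_0}\ge1 .
\end{equation}

Like \cite{CJS18}, we start from the classical local theory for fixed $\eps$ and $\del$
\cite[Ch.~2, Theorems 2.1--2.2]{Maj84}, which is unaffected by an antisymmetric multiplier of order at
most one. It provides a unique maximal solution
$u\in\bigcap_{k=0}^{s_0+1}C^k([0,T^*);H^{s_0+1-k})$ with $u(0)=u_0$, and this solution continues for
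as long as $\|u\|_{s_0+1}$ stays bounded and $|\eps u|\le b_0$.

\begin{lemma}\label{lem:init}
Under Assumption~\ref{hyp} there is a constant $M>0$ such that $E(0)\le M$.
\end{lemma}

\begin{proof}
All quantities are evaluated at $t=0$. Put $a_k=[u_t]_k$ and $a_{-1}=0$. Since
$Z_0^iu=\eps Z_0^{i-1}u_t$ for $i\ge1$, the bounds on the data and \eqref{eq:S} give
\begin{align}
\sum_{i=0}^k\|Z_0^iu\|_{s_0+1-i}&\le m_1+\eps a_{k-1}&&(0\le k\le s_0+1),\label{eq:i1}\\
[Su]_k&\le m_2+C\lambda a_{k-1}&&(0\le k\le s_0).\label{eq:i2}
\end{align}
We claim that $a_k\le C\lambda^k$ for $k\le s_0$. Suppose that this holds for $k-1$. Since
$\eps\lambda^{s_0}=\eps_0$, \eqref{eq:i1} gives $[u]_k+[\nabla u]_k\le C$, while \eqref{eq:i2} gives
$[Su]_k\le C\lambda^k$. The claim for $k$ follows by applying \eqref{eq:mult} to
\[
u_t=A_0(\eps u)^{-1}\Big(G+Hu-\sum_{j=1}^dA_j(u)u_{x_j}-Su\Big).
\]
Now \eqref{eq:i1} with $k=s_0+1$ yields $E(0)\le C(m_1+\eps a_{s_0}+a_0)\le C$.
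\end{proof}

\subsection{Theorem and proof}

\begin{theorem}[{\cite[Theorem 3.6]{CJS18}}]\label{thm:exist}
Under Assumption~\ref{hyp} there is a constant $T>0$ such that, for all $\eps$ and $\del$ in the range
\eqref{eq:range}, the solution of \eqref{eq:pde} with $u(0)=u_0$ exists on $[0,T]$ and satisfies
$E(t)\le2M$ there.
\end{theorem}

\begin{proof}
Consider any interval $[0,t_1]\subset[0,T^*)$ on which
\begin{equation}\label{eq:boot}
E\le2M\quad\text{and}\quad\|u\|_{s_0}\le2m_1 .
\end{equation}
On it $|u|\le2Km_1$, so $\|\cdot\|_{A_0}$ is uniformly equivalent to $\|\cdot\|_0$, and
\begin{equation}\label{eq:Zu}
\|Z_ju\|_{L^\infty}\le K[Z_ju]_{s_0}\le C\qquad(0\le j\le d).
\end{equation}
Put $B_0(v)=\eps^{-1}A_0(\eps v)$ and $B_j=A_j$ for $j\ge1$. The derivatives of orders
$1,\dots,s_0+1$ of all the $B_j$ are bounded uniformly in $\eps$ for $|v|\le2Km_1$, and
\eqref{eq:pde} reads
\[
\cA u=F,\qquad\cA:=\sum_{j=0}^dB_j(u)Z_j+S .
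\]
The $B_j$ are symmetric, $S$ is antisymmetric, and $Z_j(B_j(u))$ is bounded by \eqref{eq:Zu}. Hence
integration by parts gives
\begin{equation}\label{eq:energy}
\tfrac d{dt}\|v\|_{A_0}^2\le C\|v\|_0^2+2\|v\|_0\|\cA v\|_0 .
\end{equation}
As usual, Friedrichs' mollifiers in $x$, which commute with $S$, extend the integrated form of
\eqref{eq:energy} to $v\in C^0L^2\cap\Lip H^{-1}$ with $\cA v\in L^\infty L^2$. This covers the
derivatives of $u$ of top order.

We apply \eqref{eq:energy} to $v=u_t$ and to $v=Z^\alpha u$ with $|\alpha|\le s_0+1$. Since $S$ commutes
with derivatives,
\begin{align*}
\cA u_t&=\prt_t(G+Hu)-\sum_{j=0}^d\big(u_t\cdot\nabla_uB_j(u)\big)Z_ju,\\
\cA Z^\alpha u&=Z^\alpha(G+Hu)-\sum_{j=0}^d[Z^\alpha,B_j(u)]Z_ju .
\end{align*}
The first right side is bounded in $L^2$ by \eqref{eq:boot} and \eqref{eq:Zu}. Expand the second by
the chain rule. Apart from $Z^\alpha G$ and a bounded multiple of $u$, each term is a bounded
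coefficient times a product of $q$ factors of the form $Z^{\beta^i}(Z_{j_i}u)$. In the terms coming
from $Hu$ we have $q\ge1$ and $\sum(|\beta^i|+1)\le s_0+1$. In those coming from the commutators we
have $q\ge2$ and $\sum(|\beta^i|+1)\le s_0+2$. In both cases $\sum|\beta^i|\le s_0$, so the term is
bounded in $L^2$ by \eqref{eq:prod} and \eqref{eq:Zu}. Together with Lemma~\ref{lem:init} this gives
\[
E(t)^2\le M^2+Ct .
\]
Moreover $\|u(t)-u_0\|_0\le Ct$ and $\|u(t)-u_0\|_{s_0+1}\le C$, so by interpolation
\[
\|u(t)\|_{s_0}\le m_1+Ct^{1/(s_0+1)} .
\]
Choose $T$ so small that for $t\le T$ these two bounds imply \eqref{eq:boot} with strict inequalities.
By continuity \eqref{eq:boot} holds on $[0,T]\cap[0,T^*)$, and the continuation criterion shows that
$T^*>T$.
\end{proof}

\section{Convergence}\label{sec:conv}

\subsection{A finite-dimensional resolvent limit}

The following lemma will be applied to one frequency at a time. No uniformity in the frequency is
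needed.

\begin{lemma}\label{lem:res}
Let $\sL$ and $\sM$ be skew-Hermitian matrices, let $p$ be a positive integer, and put
$\cT(\mu)=\mu^{-p}(\sL+\mu\sM)$ for $\mu>0$.
\begin{enumerate}
\item There are $c,C>0$ such that for small $\mu$ each eigenvalue of $\cT(\mu)$ has modulus either at
most $C$ or at least $c/\mu$.
\item Let $\cP(\mu)$ be the spectral projection for the eigenvalues of the first kind. Then the limits
\[
\sP=\lim_{\mu\to0}\cP(\mu),\qquad\sT=\lim_{\mu\to0}\cP(\mu)\cT(\mu)
\]
exist. In particular $\sP$ is an orthogonal projection, and $\sT=\sP\sT=\sT\sP$ is skew-Hermitian.
\item If $\mu\to0$, $\theta\to\theta_0\in[0,\infty)$ and $\theta/\mu\to\infty$, then
$(I+\theta\cT(\mu))^{-1}\to(I+\theta_0\sT)^{-1}\sP$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $R(\mu)=(I+\cT(\mu))^{-1}$ is normal and has norm at most one. By Cramer's rule its entries
are rational in $\mu$, and being bounded they have no pole at zero. Hence $R(\mu)=R(0)+O(\mu)$ with
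$R(0)$ normal.

If $R(\mu)e=ze$ with $|e|=1$, then $(R(0)-z)e=O(\mu)$, so $z$ is within $O(\mu)$ of an eigenvalue of
$R(0)$. Fix $\rho>0$ smaller than the modulus of every nonzero eigenvalue of $R(0)$. For small $\mu$,
either $|z|\ge\rho$ or $z=O(\mu)$. The eigenvalues of $\cT(\mu)$ are the numbers $z^{-1}-1$, so (1)
follows.

Take a continuous function $\chi$ equal to $0$ for $|z|\le\rho/2$ and to $1$ for $|z|\ge\rho$, and put
$\psi(z)=(z^{-1}-1)\chi(z)$. For small $\mu$ we have $\cP(\mu)=\chi(R(\mu))$ and
$\cP(\mu)\cT(\mu)=\psi(R(\mu))$. These converge to $\chi(R(0))$ and $\psi(R(0))$, because $\chi$ and
$\psi$ are uniform limits of polynomials in $z$ and $\bar z$ on the closed unit disc. This proves (2).

Finally, (1) gives
$(I+\theta\cT(\mu))^{-1}=(I+\theta\cP(\mu)\cT(\mu))^{-1}\cP(\mu)+O(\mu/\theta)$, so (3) follows from
(2).
\end{proof}

\subsection{Theorem and proof}

Let $p=s+1$ and $\theta_0=\kappa^s$ in case \eqref{eq:rel1}, and let $p=s+2$ and $\theta_0=0$ in case
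\eqref{eq:rel2}.

\begin{definition}\label{def:PT}
For each $\xi$ let $\sP(\xi)$ and $\sT(\xi)$ be given by Lemma~\ref{lem:res} with
$\sL=\widehat\cL(\xi)$ and $\sM=\widehat\cM(\xi)$. They are measurable in $\xi$, being pointwise limits
of measurable functions. Let $\PP$ and $T_{\lim}$ be the Fourier multipliers with symbols $\sP(\xi)$
and $\theta_0\sT(\xi)$. Since $T_{\lim}$ may be unbounded, equations containing it are understood as
identities between Fourier transforms, holding almost everywhere.
\end{definition}

\begin{remark}
These are the operators of \cite[Definition 4.4]{CJS18}. The projection used there is the limit of
the spectral projection for the bounded eigenvalues of $\cT(\mu)$, which is $\sP$. The matrix called
$T^{(p,p)}$ there is obtained from $\sL+\mu\sM$ by performing $p$ reductions and letting $\mu\to0$,
where a reduction discards the eigenvalues that do not tend to zero and divides by $\mu$. What is
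left after $p$ reductions is the part of $\cT(\mu)$ with eigenvalues $o(1/\mu)$. By
Lemma~\ref{lem:res}(1) that part is $\cP(\mu)\cT(\mu)$, so $T^{(p,p)}=\sT$.
\end{remark}

Put
\begin{gather*}
X:=L^\infty([0,T];H^{s_0+1})\cap\Lip([0,T];L^2),\\
N(v):=A_0(0)v_t+\sum_{j=1}^dA_j(v)v_{x_j}-F(t,x,v).
\end{gather*}

\begin{theorem}[{\cite[Theorem 4.6]{CJS18}}]\label{thm:conv}
Let Assumption~\ref{hyp} hold, let $\eps,\del\to0$ subject to \eqref{eq:rel1} or \eqref{eq:rel2} for an
integer $s\ge s_0$, and suppose that $u_0(\cdot,\del,\eps)\to u_{0,0}$ in $H^{s_0+1}$. Then the problem
\begin{equation}\label{eq:limit}
\PP\big[N(U)+T_{\lim}U\big]=0,\qquad(I-\PP)U=0,\qquad U(0)=u_{0,0}
\end{equation}
has exactly one solution $U\in X$. The solutions of \eqref{eq:pde} converge to $U$ weak-$*$ in
$L^\infty([0,T];H^{s_0+1})$ and strongly in $C^0([0,T];H^r)$ for every $r<s_0+1$.
\end{theorem}

\begin{proof}
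We begin with two elementary facts. First, for $V,g\in L^2$,
\begin{equation}\label{eq:skew}
\PP V=V\quad\text{and}\quad T_{\lim}V=\PP g\qquad\Longrightarrow\qquad\ip gV=0 .
\end{equation}
Indeed $\ip gV=\ip{\PP g}V=\ip{T_{\lim}V}V$, which vanishes by Plancherel's theorem because each
$\sT(\xi)$ is skew-Hermitian.

Second, let $v$ and $w$ lie in a bounded subset of $X$, and put $z=v-w$. Since $v$, $w$ and their
gradients are bounded pointwise, $N(v)-N(w)=A_0(0)z_t+\sum_jA_j(v)z_{x_j}+O(|z|)$, and integration by
parts gives
\[
\tfrac12\tfrac d{dt}\ip{A_0(0)z}z\le\ip{N(v)-N(w)}z+C\|z\|_0^2 .
\]
Multiply by $e^{-\gamma t}$ with $\gamma=2(C+1)/c_0$ and integrate. In terms of the inner product
$(f,g)_\gamma=\int_0^Te^{-\gamma t}\ip fg\,dt$ on $L^2([0,T]\times\DD)$ and its norm $|\cdot|_\gamma$,
this yields
\begin{equation}\label{eq:mono}
|v-w|_\gamma^2\le\big(N(v)-N(w),v-w\big)_\gamma+C\|v(0)-w(0)\|_0^2 .
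\end{equation}

\smallskip\noindent\emph{Uniqueness.}
If $U,U'\in X$ solve \eqref{eq:limit}, then \eqref{eq:skew} applies at almost every time to $V=U-U'$
and $g=N(U')-N(U)$. Hence $U=U'$ by \eqref{eq:mono}.

\smallskip\noindent\emph{The weak limit.}
Take any sequence $(\eps_n,\del_n)$ as in the theorem, with operators $S_n$ and solutions $u_n$. By
Theorem~\ref{thm:exist} the $u_n$ are bounded in $X$. Since $A_0(\eps_nu_n)-A_0(0)=O(\eps_n)$
pointwise, \eqref{eq:pde} says that
\begin{equation}\label{eq:fn}
f_n:=S_nu_n=-N(u_n)+O(\eps_n)\quad\text{in }L^\infty([0,T];L^2).
\end{equation}
In particular the $f_n$ are bounded in that space. Along a subsequence, $u_n\rightharpoonup U$,
$\prt_tu_n\rightharpoonup U_t$ and $f_n\rightharpoonup f$ weakly in $L^2([0,T]\times\DD)$, with
$U\in X$.

The symbol of $S$ is $\theta\cT(\mu)$, where $\mu=\del/\eps\to0$ and $\theta=\mu^p/\del$. The identity
$\mu^{j+1}/\del=(\del/\eps^{1+1/j})^j$, for $j=s$ and $j=s+1$, shows that $\theta\to\theta_0$ and
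$\theta/\mu\to\infty$ under either \eqref{eq:rel1} or \eqref{eq:rel2}. By Lemma~\ref{lem:res}(3), the
symbols of $(I+S_n)^{-1}$ converge pointwise to that of $(I+T_{\lim})^{-1}\PP$. They are bounded by one,
so by dominated convergence these operators and their adjoints converge strongly on
$L^2([0,T]\times\DD)$. We may therefore take the weak limit of $u_n=(I+S_n)^{-1}(u_n+f_n)$. The result
is $U=(I+T_{\lim})^{-1}\PP(U+f)$, that is,
\begin{equation}\label{eq:graph}
\PP U=U,\qquad T_{\lim}U=\PP f .
\end{equation}
In particular $(f,U)_\gamma=0$ by \eqref{eq:skew}.

\smallskip\noindent\emph{Strong convergence.}
Since $S_n$ is antisymmetric, $(f_n,u_n)_\gamma=0$. Thus \eqref{eq:mono}, \eqref{eq:fn} and the
convergence of the data give
\[
|u_n-u_m|_\gamma^2\le(f_n,u_m)_\gamma+(f_m,u_n)_\gamma+o(1)\qquad\text{as }n,m\to\infty .
\]
Let first $m\to\infty$, using the weak lower semicontinuity of the norm, and then $n\to\infty$. We
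obtain
\[
\limsup_{n\to\infty}|u_n-U|_\gamma^2\le2(f,U)_\gamma=0 .
\]
The functions $t\mapsto\|u_n(t)-U(t)\|_0$ therefore tend to zero in $L^2(0,T)$. They are uniformly
Lipschitz, so they tend to zero uniformly. The bound in $X$ now gives weak-$*$ convergence in
$L^\infty([0,T];H^{s_0+1})$ and, by interpolation, convergence in $C^0([0,T];H^r)$ for $r<s_0+1$.

It follows that $U(0)=u_{0,0}$ and that $N(u_n)\rightharpoonup N(U)$. Hence $f=-N(U)$ by \eqref{eq:fn},
and \eqref{eq:graph} shows that $U$ solves \eqref{eq:limit}. By uniqueness $U$ does not depend on the
subsequence, so the whole family converges.
\end{proof}

\begin{remark}\leavevmode
\begin{enumerate}
\item On $\mathbb R^d$ a bound in $X$ gives compactness only locally in $x$. The proof above
nevertheless gives convergence in the global norms, with no estimate at spatial infinity.

\item The reduction process is not needed to compute the limit equation either. A vector $v_0$ lies in
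the range of $\sP$ if and only if there are $v_1,\dots,v_{p-1}$ with
\[
\sL v_0=0,\qquad\sL v_j+\sM v_{j-1}=0\quad(1\le j<p),
\]
and in that case $\sT v_0=\sP\sM v_{p-1}$. (Such chains are used in \cite[\S3.2]{CJS18} to construct
well-prepared data.) Indeed, given a chain, $v=\sum_{j<p}\mu^jv_j$ satisfies
$v=R(\mu)(v+\sM v_{p-1})$, and we let $\mu\to0$, noting that $R(0)=(I+\sT)^{-1}\sP$. Conversely, if
$v_0=R(0)g$, then the first $p$ Taylor coefficients of $R(\mu)g$ form a chain, because
$(\sL+\mu\sM)R(\mu)g=\mu^p(g-R(\mu)g)$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{DDM26}

\bibitem[BCP70]{BCP70}
H.~Brezis, M.~G. Crandall, and A.~Pazy.
\newblock Perturbations of nonlinear maximal monotone sets in Banach space.
\newblock {\em Comm. Pure Appl. Math.}, 23:123--144, 1970.

\bibitem[Bre73]{Bre73}
H.~Brezis.
\newblock {\em Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de
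Hilbert}.
\newblock North-Holland, Amsterdam, 1973.

\bibitem[CJS18]{CJS18}
B.~Cheng, Q.~Ju, and S.~Schochet.
\newblock Three-scale singular limits of evolutionary PDEs.
\newblock {\em Arch. Ration. Mech. Anal.}, 229(2):601--625, 2018.
\newblock Numbering as in arXiv:1903.05813.

\bibitem[CJS19]{CJS19}
B.~Cheng, Q.~Ju, and S.~Schochet.
\newblock Convergence rate estimates for the low Mach and Alfv\'en number three-scale singular limit of
compressible ideal magnetohydrodynamics.
\newblock arXiv:1903.05816, 2019.

\bibitem[DDM26]{DDM26}
V.~Duch\^ene, A.~Duran, and K.~Msheik.
\newblock Three-scale singular limits with applications to rapidly rotating fluids and the
hyperbolization of dispersive systems.
\newblock arXiv:2606.01913, 2026.

\bibitem[Kat82]{Kat82}
T.~Kato.
\newblock {\em A short introduction to perturbation theory for linear operators}.
\newblock Springer-Verlag, New York, 1982.

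\bibitem[KM81]{KM81}
S.~Klainerman and A.~Majda.
\newblock Singular limits of quasilinear hyperbolic systems with large parameters and the
incompressible limit of compressible fluids.
\newblock {\em Comm. Pure Appl. Math.}, 34:481--524, 1981.

\bibitem[Kok26]{Kok26}
C.~Koke.
\newblock Large coupling convergence beyond definiteness.
\newblock arXiv:2601.18055, 2026.

\bibitem[Kur69]{Kur69}
T.~G. Kurtz.
\newblock Extensions of Trotter's operator semigroup approximation theorems.
\newblock {\em J. Funct. Anal.}, 3:354--375, 1969.

\bibitem[Maj84]{Maj84}
A.~Majda.
\newblock {\em Compressible fluid flow and systems of conservation laws in several space variables}.
\newblock Springer-Verlag, New York, 1984.

\bibitem[Min62]{Min62}
G.~J. Minty.
\newblock Monotone (nonlinear) operators in Hilbert space.
\newblock {\em Duke Math. J.}, 29:341--346, 1962.

\bibitem[Mos66]{Mos66}
J.~Moser.
\newblock A rapidly convergent iteration method and non-linear partial differential equations, I.
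\newblock {\em Ann. Scuola Norm. Sup. Pisa (3)}, 20:265--315, 1966.

\bibitem[Sch86]{Sch86}
S.~Schochet.
\newblock The compressible Euler equations in a bounded domain: existence of solutions and the
incompressible limit.
\newblock {\em Comm. Math. Phys.}, 104:49--75, 1986.

\bibitem[SX22]{SX22}
S.~Schochet and X.~Xu.
\newblock Toward uniform existence and convergence theorems for three-scale systems of hyperbolic PDEs
with general initial data.
\newblock {\em Comm. Partial Differential Equations}, 47(12):2401--2443, 2022.

\end{thebibliography}

\end{document}
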